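\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bo}{\mathbin{\square}}
\newcommand{\vp}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Horoballs and translations of Siegel domains]{Horoballs and translations of Siegel domains: a short proof of Wolff's theorem for bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chu and Rigby's extension of Wolff's theorem: a compact holomorphic self-map of a bounded symmetric domain $D$ with no fixed point preserves a family of convex domains covering $D$, and in finite rank these can be taken to be horoballs which are explicit affine images of $D$. We identify the horoballs with translates of a Siegel domain and then argue by the Schwarz lemma, with no case distinction among Cartan factors. The proof covers infinite dimensional Lie balls, where a convergence lemma in the original argument fails. The accompanying theorem on limits of iterates follows.
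\end{abstract}

\maketitle

\section{Introduction}

Wolff's theorem \cite{w} is at its plainest in the half-plane $\mathbb H=\{\zeta\in\mathbb C:\re\zeta>0\}$. If a holomorphic self-map of the unit disc $\mathbb D$ has no fixed point, then a suitable Cayley transform turns it into a map preserving every translate $\mathbb H+\lambda$, $\lambda>0$. Back in the disc, these translates are the horodiscs at one boundary point.

Chu and Rigby \cite{cr} extended the theorem to compact maps on bounded symmetric domains of any dimension. They obtain convex invariant domains in general \cite[Theorem 2.4]{cr}, describe them explicitly as horoballs in finite rank \cite[Theorems 5.10, 5.12, 5.14]{cr}, and deduce a theorem of Denjoy--Wolff type \cite[Theorem 6.3]{cr}. (Our numbering refers to the arXiv version of December 2016.) They build on work of Mellon \cite{me}, who wrote Kobayashi balls as affine images of the domain and studied their limits. Chu \cite{c25} has since carried the analysis by Bergmann operators further. In finite dimensions, Chu, Cueto-Avellaneda and Lemmens \cite{ccl} determined all horofunctions and showed that each is a limit along a flat, and Lemmens and Walsh \cite{lw} used a Cayley transform to evaluate them on a symmetric cone.

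We reprove the results of \cite{cr} just listed in Theorems \ref{general}, \ref{main} and \ref{dw}. The main observation is that the half-plane picture persists in finite rank: the horoballs are the translates $\Sigma+\lambda a$ of a Siegel domain $\Sigma$ in a direction $a$ of its cone. The Schwarz lemma shows that a large Kobayashi ball is nearly such a translate. We therefore have to follow only one vector to the limit, where \cite{cr} follows each spectral tripotent and Peirce projection, one type of Cartan factor at a time. Weak convergence of this vector is enough, by Harnack's inequality. This last step also closes a gap, since the norm convergence asserted in \cite[Lemmas 4.2, 5.7]{cr} fails in infinite dimensional spin factors (Example \ref{spin}). We use no result of \cite{cr} or \cite{me}. Besides basic Jordan theory, our tools are the Earle--Hamilton theorem and the classical Cayley transform.

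By Kaup's theorem \cite{kaup}, we may take the domain to be the open unit ball $D$ of a JB*-triple $V$; see \cite{book,u} for background. We write $a\bo b$ for the operator $x\mapsto\{a,b,x\}$ and
\[
B(a,b)x=x-2\{a,b,x\}+\{a,\{b,x,b\},a\}
\]
for the Bergmann operator. The M\"obius transformation $g_z$ is an automorphism of $D$ with $g_z(0)=z$ and inverse $g_{-z}$, and the Kobayashi distance is $\kappa(x,z)=\tanh^{-1}\|g_{-z}(x)\|$. A map $f:D\to D$ is \emph{compact} if $f(D)$ is relatively compact in $V$. Convergence is in norm unless stated otherwise.

\section{Invariant domains}

The arguments in this section are the usual metric ones, as in \cite{ab,bkr}. Recall that $\kappa$ induces the norm topology, that holomorphic maps do not increase it, and that $\zeta\mapsto\zeta v$ embeds $\mathbb D$ isometrically in $D$ when $\|v\|=1$. The open Kobayashi balls $\Delta(z,R)$ are convex. Indeed, if $\kappa(x,z)<\tanh^{-1}r$, the holomorphic disc $\zeta\mapsto g_z(\zeta g_{-z}(x)/r)$ sends $0$ to $z$ and $r$ to $x$, and one can take convex combinations of such discs.

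Let $(z_k)$ be any sequence in $D$ converging to a point $\xi\in\partial D$. Following \cite{cr}, put
\[
F_k(x)=\frac{1-\|z_k\|^2}{1-\|g_{-z_k}(x)\|^2}=\frac{\cosh^2\kappa(x,z_k)}{\cosh^2\kappa(0,z_k)},\qquad F(x)=\limsup_kF_k(x),
\]
and for $\lambda>0$,
\[
D_k(\lambda)=\{x\in D:F_k(x)<1/\lambda\},\qquad H(\xi,\lambda)=\{x\in D:F(x)<1/\lambda\}.
\]
For large $k$ we have $D_k(\lambda)=\Delta(z_k,\tanh^{-1}r_k)$, where $1-r_k^2=\lambda(1-\|z_k\|^2)$. The \emph{closed horoball} is the closed set
\[
S(\xi,\lambda)=\{x\in\overline D:\dist(x,D_k(\lambda))\to0\},
\]
where $\dist$ refers to the norm, and its interior $S_0(\xi,\lambda)$ is the \emph{horoball}. These sets depend on the sequence and not only on $\xi$.

\begin{lem}\label{F}
The function $F$ is continuous. The sets $H(\xi,\lambda)$ are non-empty convex domains which cover $D$, and they contain $0$ when $\lambda<1$.
\end{lem}

\begin{proof}
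Since $\kappa(0,z_k)\to\infty$, we have
\begin{equation}\label{log}
\tfrac12\log F(x)=\limsup_k\,\bigl(\kappa(x,z_k)-\kappa(0,z_k)\bigr).
\end{equation}
This function vanishes at $0$ and is $1$-Lipschitz for $\kappa$, so it is finite and continuous. If $w$ lies on the segment $[x,y]$, convexity of balls gives $F_k(w)\le\max\{F_k(x),F_k(y)\}$, and the same follows for $F$. Finally, for $0<t<1$ the points $x_k=tz_k/\|z_k\|$ converge to $t\xi$, and $\kappa(x_k,z_k)-\kappa(0,z_k)=-\tanh^{-1}t$ for large $k$. Hence $F(t\xi)=(1-t)/(1+t)$, which tends to $0$ as $t\to1$.
\end{proof}

Let $f:D\to D$ be compact, holomorphic and fixed-point free, and let $0<\alpha_k\uparrow1$. A holomorphic map of $D$ into $\alpha_kD$ has a fixed point \cite{eh}, so there is $z_k=\alpha_kf(z_k)$. By compactness we may assume $z_k\to\xi$, and $\xi\in\partial D$ because $f$ has no fixed point. We call $(z_k)$ a \emph{Wolff sequence} for $f$. As $\alpha_kf$ fixes $z_k$,
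\begin{equation}\label{balls}
\alpha_kf(D_k(\lambda))\subset D_k(\lambda).
\end{equation}

\begin{thm}\label{general}
Let $f$ be a compact holomorphic self-map, with no fixed point, of a bounded symmetric domain $D$. For any Wolff sequence, the sets $H(\xi,\lambda)$, $\lambda>0$, are non-empty convex $f$-invariant domains. They cover $D$, and contain $0$ when $\lambda<1$.
\end{thm}

\begin{proof}
We have $\kappa(f(x),z_k)\le\kappa(f(x),\alpha_kf(x))+\kappa(x,z_k)$, and the first term on the right tends to $0$. So $F\circ f\le F$ by \eqref{log}. The rest is Lemma \ref{F}.
\end{proof}

\section{Cayley transforms}

From now on $V$ has finite rank $p$. We recall some standard facts \cite{book,kaup1,lo}. The space $V$ is reflexive. A \emph{frame} is a family $e_1,\dots,e_p$ of mutually orthogonal minimal tripotents. Every $a\in V$ has a spectral decomposition $a=\sum\sigma_je_j$ in some frame, with $\sigma_j\ge0$ and $\|a\|=\max\sigma_j$. A frame gives a joint Peirce decomposition $V=\bigoplus_{0\le i\le j\le p}V_{ij}$, where $e_n\bo e_n$ acts on $V_{ij}=V_{ji}$ as $(\delta_{in}+\delta_{jn})/2$. Here $V_{00}=0$ and $V_{jj}=\mathbb Ce_j$ for $j\ge1$. The Peirce spaces of a single tripotent $u$ are denoted by $V_i(u)$, and the contractive projections onto them by $P_i(u)$.

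For continuous $\chi:[0,\infty)\to\mathbb R$ with $\chi(0)=0$, let $\chi(a)=\sum\chi(\sigma_j)e_j$. Approximation of $\chi$ by odd polynomials shows that $\chi(a)$ is independent of the frame, and uniformly continuous in $a$ on bounded sets.

To $a=\sum\sigma_je_j$ we attach the affine map
\begin{equation}\label{A}
A_a(x)=\sum_j\frac{\sigma_j}{1+\sigma_j}\,e_j+T_ax,\qquad T_a=B(b,b)^{1/2},\quad b=\sum_j\sqrt{\frac{\sigma_j}{1+\sigma_j}}\,e_j .
\end{equation}
By \cite[Corollary 3.15]{lo}, $T_a$ acts on $V_{ij}$ as the scalar $c_ic_j$, where $c_0=1$ and $c_j=(1+\sigma_j)^{-1/2}$ for $j\ge1$. Equivalently, $T_a=\exp(-q\bo q)$ with $q=\sum\sqrt{\log(1+\sigma_j)}\,e_j$. So $A_a$ is a homeomorphism of $V$, and
\begin{equation}\label{uc}
A_a(x)\text{ and }A_a^{-1}(x)\text{ are uniformly continuous in $(a,x)$ on bounded sets.}
\end{equation}

Let $e$ be the sum of a frame. Then $V=V_2(e)\oplus V_1(e)$, and $V_2(e)$ is a JB*-algebra with unit $e$, product $\{x,e,y\}$ and involution $x^*=\{e,x,e\}$. Write $\re x=(x+x^*)/2$ and $U_yx=\{y,x^*,y\}$. The closed positive cone $C$ of this algebra consists of the non-negative combinations of frames with sum $e$. Let $\Omega$ be its interior in the self-adjoint part. Both $C$ and $\Omega$ are preserved by $U_y$ when $y$ is self-adjoint and invertible.

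We quote the Siegel realisation of $D$ from \cite{ku} (see also \cite[\S21]{u} and \cite[\S10]{lo}), normalised so that $\mathbb D$ corresponds to $\mathbb H$. The formula $\pi(y)v=2\{y,e,v\}$ defines a unital Jordan homomorphism $\pi$ from $V_2(e)$ to the bounded operators on $V_1(e)$, and the \emph{Cayley transform}
\[
\gamma(x)=2(e-x_2)^{-1}-e+\pi(e-x_2)^{-1}x_1\qquad(x_i=P_i(e)x)
\]
maps $D$ biholomorphically onto the convex domain
\[
\Sigma=\{u+v\in V_2(e)\oplus V_1(e):\re u-2\{v,v,e\}\in\Omega\}.
\]
The formula shows that $\gamma(0)=e$, that $\gamma$ is uniformly continuous on $rD$ for $r<1$, and that it is defined and injective on the whole set where $e-x_2$ is invertible. We also have
\begin{equation}\label{trans}
\Sigma+\zeta a\subset\Sigma,\qquad\kappa(e,e+a)\le\|a\|\qquad(a\in C,\ \zeta\in\mathbb H).
\end{equation}
The inclusion is evident. For the inequality, $e+a=\gamma\bigl(\sum\frac{\sigma_j}{2+\sigma_j}e_j\bigr)$, so the distance equals $\frac12\log(1+\|a\|)$.

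\begin{lem}\label{cayley}
Let $a\in C$. Then $A_a(D)\subset D$ and $\gamma(A_a(D))=\Sigma+a$. If $x\in D$ and $\gamma(A_a(x))=w+a$, then $|\kappa(w,e)-\kappa(x,0)|\le\|a\|$.
\end{lem}

\begin{proof}
Decompose $a$ in a frame with sum $e$, and let $T=T_a$ and $c=(e+a)^{-1/2}$. Comparing eigenvalues on the spaces $V_{ij}$, we see that $T=U_c$ on $V_2(e)$ and $T=\pi(c)$ on $V_1(e)$. The Peirce rule $\{V_{i0},V_{0j},e\}\subset V_{ij}$ gives $\{Tv,Tv,e\}=U_c\{v,v,e\}$ for $v\in V_1(e)$. Hence $T$ is an automorphism of $\Sigma$, and $T^{-1}e=e+a$.

Next, $e-A_a(x)=T(e-x)$. Put $y=e-x_2$. The Jordan identities $(U_cy)^{-1}=U_c^{-1}y^{-1}$ and $\pi(U_cy)=\pi(c)\pi(y)\pi(c)$ yield
\[
\gamma(A_a(x))+e=2U_c^{-1}y^{-1}+\pi(c)^{-1}\pi(y)^{-1}x_1=T^{-1}(\gamma(x)+e).
\]
Thus $\gamma(A_a(x))=w+a$ with $w=T^{-1}\gamma(x)$, and $w$ runs through $\Sigma$ as $x$ runs through $D$. Since $\Sigma+a\subset\Sigma$, injectivity of $\gamma$ gives $A_a(D)\subset D$. Finally $\kappa(w,e+a)=\kappa(x,0)$, and \eqref{trans} applies.
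\end{proof}

Let $\mathcal L$ be the set of continuous real affine functions $L$ on $V$ which are positive on $\Sigma$, and write $L'$ for the linear part of $L$. By the Hahn--Banach theorem,
\begin{equation}\label{hb}
\Sigma+a=\{w\in V:L(w)>L'(a)\text{ for all }L\in\mathcal L\}.
\end{equation}
If $\phi>0$ is the real part of a holomorphic function on $\Sigma$, for instance $\phi\in\mathcal L$, the Schwarz lemma gives Harnack's inequality
\[
\phi(w)\ge\exp(-2\kappa(w,w'))\,\phi(w').
\]

\begin{lem}\label{sandwich}
Let $z=\sum s_je_j$ be a spectral decomposition of $z\in D$. Let $R>0$ and $b=\exp(-2R)\sum\frac{2s_j}{1-s_j}e_j$. Then
\[
A_b\bigl(\Delta(0,R-\|b\|)\bigr)\subset\Delta(z,R)\subset A_b(D).
\]
\end{lem}

\begin{proof}
Use the Cayley transform of $e=\sum e_j$. Then $b\in C$ and $\gamma(z)=e+Mb$, where $M=\exp(2R)$.

Let $\kappa(x,0)<R-\|b\|$. By Lemma \ref{cayley}, $\gamma(A_b(x))=w+b$ with $\kappa(w,e)<R$. The Kobayashi distance on $\Sigma\times\mathbb H$ is the maximum of those of the factors, since $D\times\mathbb D$ is a homogeneous unit ball for the maximum norm. The map $(w,\zeta)\mapsto w+\zeta b$ takes $\Sigma\times\mathbb H$ holomorphically into $\Sigma$. Choose $t\in(1,M)$ so close to $1$ that $w'=w-(t-1)b$ still lies in $\Sigma$ with $\kappa(w',e)<R$. Then
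\[
\kappa(w+b,e+Mb)=\kappa(w'+tb,e+Mb)\le\max\{\kappa(w',e),\tfrac12\log(M/t)\}<R,
\]
which is the first inclusion.

If $\kappa(w,e+Mb)<R$, Harnack's inequality gives $L(w)\ge L(e+Mb)/M>L'(b)$ for all $L\in\mathcal L$. So $w\in\Sigma+b=\gamma(A_b(D))$, which is the second.
\end{proof}

\section{Horoballs in finite rank}

For $z\in D$ with spectral decomposition $\sum s_je_j$, define its \emph{direction} by
\[
\hat z=(1-\|z\|)\sum_j\frac{s_j}{1-s_j}\,e_j .
\]
Note that $\|\hat z\|=\|z\|$. In the next three statements, $(z_k)$ is any sequence in $D$ converging to a point $\xi\in\partial D$.

\begin{lem}\label{asymp}
Let $a_k\in V$ satisfy $a_k-\hat z_k\to0$, and let $\lambda>0$ and $0<\vp<1$. For all large $k$,
\[
A_{\lambda a_k}((1-\vp)D)\subset D_k(\lambda)\subset A_{\lambda a_k}((1+\vp)D).
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{sandwich} to the balls $D_k(\lambda)$, whose radii tend to infinity. The vector $b$ of that lemma is
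\[
b_k=\frac{1-r_k}{1+r_k}\cdot\frac{2\hat z_k}{1-\|z_k\|}=\frac{2(1+\|z_k\|)}{(1+r_k)^2}\,\lambda\hat z_k .
\]
It is bounded, so $A_{b_k}((1-\vp/2)D)\subset D_k(\lambda)\subset A_{b_k}(D)$ for large $k$. Since $b_k-\lambda a_k\to0$, the claim follows from \eqref{uc}.
\end{proof}

\begin{cor}\label{shape}
If $\hat z_k\to a$, then for every $\lambda>0$,
\[
H(\xi,\lambda)=S_0(\xi,\lambda)=A_{\lambda a}(D),\qquad S(\xi,\lambda)=A_{\lambda a}(\overline D),
\]
and $S(\xi,\lambda)\cap D=\{x\in D:F(x)\le1/\lambda\}$.
\end{cor}

\begin{proof}
Lemma \ref{asymp} with $a_k=a$ gives the formula for $S(\xi,\lambda)$, and hence that for its interior. The open set $H(\xi,\lambda)$ lies in this interior, since each of its points belongs to $D_k(\lambda)$ for large $k$. Conversely, if $\|A_{\lambda a}^{-1}(x)\|<1$, then $\|A_{\mu a}^{-1}(x)\|<1$ for some $\mu>\lambda$. So $x\in D_k(\mu)$ for large $k$, and $F(x)\le1/\mu<1/\lambda$.

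By continuity, $F\le1/\lambda$ on $S(\xi,\lambda)\cap D$. If $F(x)\le1/\lambda$, then $\|A_{\mu a}^{-1}(x)\|<1$ for all $\mu<\lambda$, whence $x\in A_{\lambda a}(\overline D)$.
\end{proof}

In finite dimensions the directions of a Wolff sequence have a convergent subsequence, so Theorem \ref{general} and Corollary \ref{shape} already produce invariant horoballs $A_{\lambda a}(D)$. The next two lemmas allow us to use a weak limit instead.

\begin{lem}\label{cone}
Let $e$ be the sum of a frame in which $\xi$ has a spectral decomposition, and let $C$ be its cone. There are $a_k\in C$ with $a_k-\hat z_k\to0$, and a subsequence of $(a_k)$ converges weakly to some $a\in C\setminus\{0\}$.
\end{lem}

\begin{proof}
Take $\delta>0$ smaller than every non-zero spectral coefficient of $\xi$, and let $\chi(s)=\min\{s/\delta,1\}$. Then $u_k=\chi(z_k)$ converges to $u=\chi(\xi)$, a projection in $V_2(e)$. Comparing coefficients in a frame for $z_k$ gives
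\[
\|u_k-\hat z_k\|\le1,\qquad\|\{u_k,\hat z_k,u_k\}-\hat z_k\|\le\frac{1-\|z_k\|}{1-\delta}.
\]
Hence $Q\hat z_k-\hat z_k\to0$, where $Qx=\{u,x,u\}$. The map $P=(Q+Q^2)/2$ is a contractive real linear projection onto the self-adjoint part of the subalgebra $V_2(u)$, whose unit is $u$. Therefore $a_k=u-P(u_k-\hat z_k)$ is positive, and
\[
a_k-\hat z_k=P(u-u_k)+(P\hat z_k-\hat z_k)\to0 .
\]

By reflexivity, a subsequence of $(a_k)$ has a weak limit $a\in C$. Let $E$ be the average of the $2^p$ operators $U_s$, $s=\pm e_1\pm\dots\pm e_p$, formed from the given frame. It projects $V_2(e)$ onto the finite dimensional space $\bigoplus\mathbb Ce_j$, so $Ea_k\to Ea$ in norm along the subsequence. Each $U_s$ preserves $C$ and $U_e$ is the identity, so $0\le a_k\le2^pEa_k$. As $\|a_k\|\to1$, we get $\|Ea\|\ge2^{-p}$.
\end{proof}

\begin{lem}\label{weak}
Let $\phi>0$ be the real part of a holomorphic function on $\Sigma$, let $a_k\in C$ converge weakly to $a$, and let $\beta\in\mathbb R$. If
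\[
\liminf_k\phi(w+ta_k)\ge t\beta\qquad(w\in\Sigma,\ t>0),
\]
then $\phi>\beta$ on $\Sigma+a$.
\end{lem}

\begin{proof}
As in the classical Julia lemma, we use the fact that $h(t)/t$ is non-increasing on $(0,\infty)$ when $h\ge0$ is harmonic on $\mathbb H$. This is Harnack's inequality again.

Fix $\delta>0$, let $W=\Sigma+a+\delta e$ and $\nu=\inf_W\phi$, and choose $\eta>0$ with $\eta a_k\le\delta e$ for all $k$. Let $w\in W$. By \eqref{trans}, the function $h_k(\zeta)=\phi(w+\zeta a_k)$ is positive and harmonic for $\re\zeta>-\eta$, and $h_k\ge\nu$ on $\mathbb H$. Thus $(h_k(\vp)-\nu)/\vp\ge(h_k(t)-\nu)/t$ for $0<\vp<t$. Letting $k\to\infty$ and then $t\to\infty$, we find
\[
\liminf_kh_k(\vp)\ge\nu+\vp\beta .
\]
On the disc $|\zeta|<\eta$, a holomorphic function with real part $h_k>0$ has $n$th Taylor coefficient of modulus at most $2\phi(w)\eta^{-n}$ for $n\ge1$, by Carath\'eodory's inequality. So for $\vp\le\eta/2$,
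\[
h_k(\vp)\le\phi(w)+\vp\,\phi'(w)a_k+4\vp^2\eta^{-2}\phi(w).
\]
Weak convergence gives $\phi'(w)a_k\to\phi'(w)a$. Moreover $\phi'(w)a\le\phi(w)$, as one sees by differentiating the non-increasing function $\phi(w-a+ta)/t$ at $t=1$. Altogether,
\[
\nu+\vp\beta\le(1+\vp+4\vp^2\eta^{-2})\,\phi(w).
\]
Taking the infimum over $w\in W$ gives $\beta\le(1+4\vp\eta^{-2})\nu$, and hence $\beta\le\nu$. Since $\Sigma$ is open and $\delta$ is arbitrary, $\phi\ge\beta$ on $\Sigma+a$.

Strictness is trivial if $\beta\le0$. Otherwise, each point of $\Sigma+a$ lies in $\Sigma+\mu a$ for some $\mu>1$, and there $\phi\ge\mu\beta>\beta$, by the above applied to $\mu a_k$ and $\mu\beta$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $f$ be a compact holomorphic self-map, with no fixed point, of a bounded symmetric domain $D$ of finite rank $p$. There are orthogonal minimal tripotents $e_1,\dots,e_m$ with $1\le m\le p$, numbers $\sigma_j>0$ with $\max_j\sigma_j=1$, and a sequence in $D$ converging to $\xi=e_1+\dots+e_m$, such that for every $\lambda>0$ the domain $H(\xi,\lambda)$ of this sequence is $f$-invariant, coincides with the horoball $S_0(\xi,\lambda)$, and equals
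\[
\sum_{j=1}^m\frac{\sigma_j\lambda}{1+\sigma_j\lambda}\,e_j+B\Biggl(\sum_{j=1}^m\sqrt{\frac{\sigma_j\lambda}{1+\sigma_j\lambda}}\,e_j,\ \sum_{j=1}^m\sqrt{\frac{\sigma_j\lambda}{1+\sigma_j\lambda}}\,e_j\Biggr)^{1/2}(D).
\]
In particular, it is convex and affinely homeomorphic to $D$. Its closure is $S(\xi,\lambda)$, and $S(\xi,\lambda)\cap D=\{x\in D:F(x)\le1/\lambda\}$.
\end{thm}

\begin{proof}
Apply Lemma \ref{cone} to a Wolff sequence $(z_k)$ and pass to the subsequence, so that $a_k$ converges weakly to $a\in C\setminus\{0\}$. Let $\gamma:D\to\Sigma$ be the corresponding Cayley transform and $\tilde f=\gamma\circ f\circ\gamma^{-1}$. We claim that
\begin{equation}\label{approx}
\dist\bigl(\tilde f(w+ta_k),\,\Sigma+ta_k\bigr)\to0\qquad(w\in\Sigma,\ t>0).
\end{equation}
Let $y_k=\gamma^{-1}(w+ta_k)$. By Lemma \ref{cayley}, $y_k=A_{ta_k}(x_k)$ with $\sup_k\|x_k\|<1$. The first inclusion of Lemma \ref{asymp} gives $y_k\in D_k(t)$ for large $k$, so $\alpha_kf(y_k)\in D_k(t)$ by \eqref{balls}. The second inclusion and \eqref{uc} then provide $y_k'\in A_{ta_k}(D)$ with $f(y_k)-y_k'\to0$. By \eqref{trans}, $\kappa(y_k,0)\le\kappa(w,e)+t\|a_k\|$, so $\kappa(f(y_k),0)$ is bounded. Thus $f(y_k)$ and $y_k'$ stay in some $rD$ with $r<1$, where $\gamma$ is uniformly continuous. Since $\gamma(y_k')\in\Sigma+ta_k$, this proves \eqref{approx}.

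Let $L\in\mathcal L$ and $\lambda>0$. By \eqref{approx}, Lemma \ref{weak} applies to $\phi=L\circ\tilde f$, the sequence $(\lambda a_k)$ and $\beta=L'(\lambda a)$. It gives $L\circ\tilde f>L'(\lambda a)$ on $\Sigma+\lambda a$. By \eqref{hb}, $\tilde f$ preserves $\Sigma+\lambda a$. In other words, $f$ preserves $A_{\lambda a}(D)$ for every $\lambda>0$.

Rescale $a$ to have norm $1$, and write $a=\sum_{j=1}^m\sigma_je_j$, keeping only the non-zero terms of a spectral decomposition. The points
\[
z_k'=\sum_{j=1}^m\frac{k\sigma_j}{1+k\sigma_j}\,e_j
\]
converge to $\xi=e_1+\dots+e_m$, and their directions $\frac k{k+1}a$ converge to $a$. Corollary \ref{shape} for $(z_k')$, together with \eqref{A}, gives all the assertions.
\end{proof}

\begin{rem}
The statement in \cite[Theorem 5.12]{cr} allows $\xi$ to be any positive combination of the $e_j$ and allows some $\sigma_j$ to vanish, so Theorem \ref{main} contains it. If $V_2(e)$ is finite dimensional, as it is for the operators from $\mathbb C^p$ to a Hilbert space, the subsequence in Lemma \ref{cone} converges in norm. Lemma \ref{weak} is then unnecessary, and the Wolff subsequence itself defines the same horoballs.
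\end{rem}

\begin{exam}\label{spin}
In general, convergence of $(z_k)$ does not give a norm convergent subsequence of directions. Let $V$ be an infinite dimensional spin factor, with
\[
2\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-\langle x,z^*\rangle y^*,
\]
and let $v_0,v_1,\dots$ be orthonormal with $v_k^*=v_k$. Then $d_k=(v_0+iv_k)/\sqrt2$ and $d_k^*$ form a frame with sum $\sqrt2v_0$. The points
\[
z_k=\frac k{k+1}\,d_k+\frac k{k+2}\,d_k^*
\]
converge to $\sqrt2v_0\in\partial D$. Yet neither $(d_k)$ nor $\hat z_k=\frac k{k+1}(3v_0+iv_k)/\sqrt8$ has a norm convergent subsequence. This contradicts \cite[Lemmas 4.2, 5.7]{cr}. The same loss of compactness accounts for the additional horofunctions of infinite dimensional hyperbolic space found by Claassens \cite{cl}.
\end{exam}

\section{Limits of iterates}

The boundary component of $D$ containing a non-zero tripotent $\xi$ is $K_\xi=\xi+(V_0(\xi)\cap D)$; see \cite{ks}. A \emph{limit function} of the iterates $(f^n)$ is a locally uniform limit $h:D\to\overline D$ of a subsequence. We need one more basic fact \cite[Lemma 1.6]{fr}: if $u$ is a tripotent, $\|x\|\le1$ and $P_2(u)x=u$, then $x-u\in V_0(u)$. As in \cite{cr}, the idea is to let the horoballs shrink.

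\begin{thm}\label{dw}
Let $f$ and $\xi=e_1+\dots+e_m$ be as in Theorem \ref{main}. Every limit function $h$ of $(f^n)$ with weakly closed range satisfies $h(D)\subset\overline K_\xi$.
\end{thm}

\begin{proof}
Fix $j\le m$ and write $P_2(e_j)x=\omega(x)e_j$, where $\omega$ is a linear functional of norm $1$. Choose $y_n\in H(\xi,n)$. By invariance, $h(y_n)=A_{na}(x_n)$ for some $x_n\in\overline D$, where $a=\sum\sigma_ie_i$. Since $\sigma_j>0$,
\[
\omega(h(y_n))=\frac{n\sigma_j+\omega(x_n)}{1+n\sigma_j}\longrightarrow1 .
\]
The set $h(D)$ is weakly compact, so $\omega\circ h$ attains the value $1$, and it is constant by the maximum principle. Hence $h(x)-e_j\in V_0(e_j)$ for all $x\in D$ and $j\le m$. It follows that $h(x)-\xi\in\bigcap_jV_0(e_j)=V_0(\xi)$. Thus $h(x)=\xi+P_0(\xi)h(x)\in\overline K_\xi$.
\end{proof}

\end{document}
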